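# The classification of tame highest weight modules over the super Yangian of $\mathfrak{gl}_{m|n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all irreducible highest weight modules over the super Yangian $\mathrm Y(\mathfrak{gl}_{m|n})$ on which the Gelfand–Tsetlin subalgebra acts semisimply. The parity sequence is arbitrary, and the modules may be infinite-dimensional. We show that the spectrum is then simple, and we construct the eigenbasis. For finite-dimensional modules this solves an open problem of Lu and proves his conjecture that tame modules are thin. We also classify the tame finite-dimensional simple $\mathfrak{gl}_{m|n}$-modules, and we extend the tensor product theorem of Futorny, Li and Zhang from covariant evaluation modules to arbitrary irreducible highest weight factors.

## 1. Introduction

Fix $N=m+n\ge2$ and signs $s_1,\dots,s_N$, of which $m$ equal $+1$ and $n$ equal $-1$. This parity sequence is *standard* if the plus signs come first. Let $\mathrm Y$ be the corresponding super Yangian, and let $d_1(u),\dots,d_N(u)$ be the diagonal entries in the Gauss decomposition of its generator matrix. Their coefficients generate the commutative *Gelfand–Tsetlin subalgebra*.

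A module is *tame* if it is a direct sum of joint eigenspaces of this subalgebra. It is *thin* if, in addition, these eigenspaces are one-dimensional.

For $\lambda\in(1+u^{-1}\mathbb C[[u^{-1}]])^N$, let $L(\lambda)$ be the irreducible module of highest weight $\lambda$, and put
$$\psi_k(u)=\lambda_{k+1}(u)/\lambda_k(u)\qquad(1\le k<N).$$
Every finite-dimensional irreducible module is some $L(\lambda)$.

### 1.1. Previous results

* For $n=0$, Nazarov and Tarasov [NT] classified the finite-dimensional irreducible tame modules and showed that they are thin.
* Lu [Lu] proved that skew modules of the super Yangian are thin. He posed the classification of finite-dimensional irreducible tame modules as an open problem, and conjectured that they are all thin [Lu, Conjecture 1.1]. He settled both questions for $m=n=1$.
* Futorny, Li and Zhang [FLZ1] constructed Gelfand–Tsetlin bases for tensor products of skew modules with parameters in distinct $\mathbb Z$-cosets. Their main theorem is a tameness criterion for irreducible tensor products of covariant evaluation modules. In particular, such a product is tame if and only if the product of every two factors is tame. They determined which of these products are irreducible in [FLZ2].
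* Among finite-dimensional simple $\mathfrak{gl}_{m|n}$-modules, the tame families recorded in [FLZ1, FLZ2] are the essentially typical modules [Pa] and the covariant modules [SV, Mo].

To my knowledge, Lu's problem and conjecture have remained open for $mn>1$.

### 1.2. New results

A *hook* $H$ consists of a *centre* $l\in\{1,\dots,N-1\}$, integers $q,r\ge0$, and indices
$$1\le i_t\le l<j_t\le N\qquad(-q\le t\le r),$$
subject to the following condition. For each $t\ne0$, with $\varepsilon=\operatorname{sgn}t$,

* $i_{t-\varepsilon}\le i_t$, with equality allowed only if $s_{i_t}=\varepsilon$;
* $j_{t-\varepsilon}\ge j_t$, with equality allowed only if $s_{j_t}=\varepsilon$.

Put $\theta_{kl}=s_{k+1}+\dots+s_l$ for $k<l$, and $\theta_{kl}=0$ for $k\ge l$. Define
$$\Psi_H(u)=\prod_{t=-q}^{r}\ \prod_{k=i_t}^{j_t-1}\psi_k(u-t+\theta_{kl}).$$

**Theorem A.** *For any parity sequence and any $\lambda$, the following are equivalent.*

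1. *$L(\lambda)$ is tame.*
2. *$L(\lambda)$ is thin.*
3. *All $\psi_k$ are rational functions, and $\Psi_H$ has only simple poles for every hook $H$.*

Theorem 6.1 gives the eigenbasis and the action of the generators on it.

For finite-dimensional modules and standard parity, condition (3) reduces to a finite list. By [Zh], $L(\lambda)$ is then finite-dimensional exactly when
$$\psi_k=\frac{P_k(u)}{P_k(u+s_k)}\quad(k\neq m),\qquad \psi_m=\frac{Q_1(u)}{Q_0(u)}$$
for monic polynomials $P_k,Q_0,Q_1$, with $Q_0,Q_1$ coprime and of equal degree.

For $i_0\le k<j_0$, the set $\{t: i_t\le k<j_t\}$ is an interval $[-q_k,r_k]$. With $u_k=u+\theta_{kl}$, telescoping gives
$$\Psi_H=\prod_{k<m}\frac{P_k(u_k-r_k)}{P_k(u_k+q_k+1)}\cdot\prod_{t=-q_m}^{r_m}\frac{Q_1(u_m-t)}{Q_0(u_m-t)}\cdot\prod_{k>m}\frac{P_k(u_k+q_k)}{P_k(u_k-r_k-1)}.$$
Only the factors with $i_0\le k<j_0$ are present; the middle product corresponds to $k=m$. Define $\Psi^{\rm red}_H$ by deleting the numerators of the first product if $l<m$, and those of the last product if $l>m$. If $l=m$, nothing is deleted.

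**Theorem B.** *Let the parity be standard. For fixed $m,n$ there are only finitely many expressions $\Psi_H^{\rm red}$. A finite-dimensional $L(\lambda)$ is tame if and only if all of them have only simple poles.*

For example, a finite-dimensional irreducible $\mathrm Y(\mathfrak{gl}_{2|1})$-module is tame if and only if $P_1(u+2)Q_0(u)Q_0(u+1)$ is squarefree.

For a tame $L(\lambda)$, define its *pole set* to be the set of pairs $(l,a)$ such that $-a$ is a pole of $\Psi_H$ for some hook $H$ with centre $l$.

**Theorem C.** *Let $V=V_1\otimes\dots\otimes V_M$, $M\ge2$, where the $V_i$ are arbitrary irreducible highest weight modules. Then $V$ is thin if and only if all $V_i$ are tame and their pole sets are pairwise disjoint. If $V$ is irreducible or $M=2$, this is also equivalent to $V$ being tame. In particular, an irreducible $V$ is tame if and only if all $V_i\otimes V_j$ with $i<j$ are tame.*

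Finally, let the parity be standard and $m,n\ge1$. Let $\Lambda$ be the highest weight of a finite-dimensional simple $\mathfrak{gl}_{m|n}$-module, regarded as an evaluation module of $\mathrm Y$. Put
$$\alpha_k=\Lambda_k-k+1\quad(k\le m),\qquad \beta_k=-\Lambda_k+k-2m\quad(k>m),$$
and $\mathsf A=\{\alpha_k\}$, $\mathsf B=\{\beta_k\}$. For complex numbers, $c<c'$ means $c'-c\in\mathbb Z_{>0}$. Thus $\alpha_1>\dots>\alpha_m$ and $\beta_{m+1}<\dots<\beta_N$.

**Theorem D.** *This module fails to be tame if and only if there are numbers $c,g$ with*
$$c\in\mathsf A,\qquad c-1\notin\mathsf A,\qquad g\notin\mathsf B,\qquad \beta_{m+1}<c\le g<\beta_N .$$

### 1.3. Method

We record pole orders as a function on the vertices of a planar quiver. Condition (3) says that the sum of this function over certain sets, called stars, is at most $1$. A minimal star violating this bound produces an eigenvalue with a double pole, which cannot occur in a tame module. If no star violates it, we construct the module from height functions on the quiver.

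Several ideas are borrowed. Quivers of this kind, and the principle that poles mark addable and removable vertices, appear in the crystal representations of Li–Yamazaki and Galakhov–Li–Yamazaki [LY, GLY]. Height functions of orientations are as in Propp [Pr]. The exchange argument in Lemma 5.2 is familiar from chip-firing [BLS]. No result of these four papers is used.

Throughout, $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

## 2. Tame modules

Write $s_i=(-1)^{|i|}$. The superalgebra $\mathrm Y$ is generated by the coefficients of series $t_{ij}(u)=\delta_{ij}+O(u^{-1})$ of parity $|i|+|j|$, subject to
$$(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{|i||j|+|i||k|+|j||k|}\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr).$$
Brackets of operators are supercommutators. The Gauss decomposition yields the even series $d_i(u)$ and the series
$$e_k(u)=\sum_{p\ge1}e_k^{(p)}u^{-p},\qquad f_k(u)=\sum_{p\ge1}f_k^{(p)}u^{-p}\qquad(1\le k<N).$$
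The last two are even if $s_k=s_{k+1}$, and odd otherwise.

We use the following facts; see [Go] for standard parity, and [Pe, Ts] or [LP, §2.1] in general. The coefficients of the $d_i,e_k,f_k$ generate $\mathrm Y$. With $c_{ik}=s_i(\delta_{ik}-\delta_{i,k+1})$ and $\phi_k=d_k^{-1}d_{k+1}$, they satisfy
$$\begin{aligned}
&[d_i(u),d_j(v)]=0, &&\text{(R1)}\\
&(u-v)[d_i(u),e_k(v)]=c_{ik}\,d_i(u)\bigl(e_k(v)-e_k(u)\bigr), &&\text{(R2)}\\
&(u-v)[d_i(u),f_k(v)]=c_{ik}\bigl(f_k(u)-f_k(v)\bigr)d_i(u), &&\text{(R3)}\\
&(u-v)[e_k(u),f_j(v)]=\delta_{kj}s_{k+1}\bigl(\phi_k(u)-\phi_k(v)\bigr). &&\text{(R4)}
\end{aligned}$$
The other relations of $\mathrm Y$ will not be needed.

The module $L(\lambda)$ is generated by a vector $v_\lambda$ with $e_k(u)v_\lambda=0$ and $d_i(u)v_\lambda=\lambda_i(u)v_\lambda$. By (R3) and (R4), it is spanned by monomials in the $f_k^{(p)}$ applied to $v_\lambda$.

For $\zeta\in(1+u^{-1}\mathbb C[[u^{-1}]])^N$ put $\psi^\zeta_k=\zeta_{k+1}/\zeta_k$. Let $V_\zeta$ be the subspace of a module $V$ on which every $d_i(u)$ acts by $\zeta_i(u)$. We call $\zeta$ an *$\ell$-weight* of $V$ if $V_\zeta\ne0$. Tuples are multiplied componentwise.

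Let $X=\{1,\dots,N-1\}\times\mathbb C$. For $x=(k,b)\in X$ define the tuple $A_x$ by
$$(A_x)_i=\frac{u+b}{u+b-c_{ik}}.$$
The $A_x$ are multiplicatively independent. Indeed, suppose $\prod A_x^{h(x)}=1$ with $h\ne0$ finitely supported, and let $k$ be minimal with $h(k,\cdot)\neq0$. The $k$-th component gives $h(k,b)=h(k,b+s_k)$ for all $b$, which contradicts finiteness of the support.

Part (a) of the next lemma is a special case of an argument of Young [Yo]; see also [Lu, Proposition 3.4].

**Lemma 2.1.** *Let $V$ be a tame module.*

(a) *There are operators $e_x,f_x$ $(x\in X)$, almost all zero on any given vector, such that $e_xV_\zeta\subset V_{\zeta A_x}$, $f_xV_\zeta\subset V_{\zeta A_x^{-1}}$, and*
$$e_k(u)=\sum_b\frac{e_{(k,b)}}{u+b},\qquad f_k(u)=\sum_b\frac{f_{(k,b)}}{u+b}.\tag{2.1}$$

(b) *If $V_\zeta\ne0$, then each $\psi_k^\zeta$ is rational with only simple poles. For $x=(k,b)$,*
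$$[e_x,f_x]=-s_{k+1}\operatorname*{Res}_{u=-b}\psi^\zeta_k(u)\quad\text{on }V_\zeta.\tag{2.2}$$

*Proof.* (a) Let $M_p:V_\zeta\to V_\eta$ be a block of $f_k^{(p)}$, and suppose that not all $M_p$ vanish. The coefficient of $v^{-p}$ in (R3) gives
$$\eta_i(u)(uM_p-M_{p+1})=\zeta_i(u)\bigl((u-c_{ik})M_p-M_{p+1}\bigr)\qquad(p\ge1).$$
Take $i=k$. Since $c_{kk}\ne0$, we have $\eta_k\ne\zeta_k$. Hence $M_{p+1}=g(u)M_p$ for a Laurent series $g$ independent of $p$. The $M_p$ do not depend on $u$, so $g$ is a constant, say $-b$. The block of $f_k(v)$ is therefore $M_1/(v+b)$, and the displayed equations give $\eta=\zeta A_{(k,b)}^{-1}$.

For $e_k$, relation (R2) gives the same equations with $\zeta$ and $\eta$ interchanged.

(b) The coefficient of $v^0$ in (R4) gives $[e_k(u),f_k^{(1)}]=-s_{k+1}(\phi_k(u)-1)$. The block $V_\zeta\to V_\zeta$ of this identity is
$$\sum_b\frac{[e_{(k,b)},f_{(k,b)}]}{u+b}=-s_{k+1}\bigl(\psi_k^\zeta(u)-1\bigr).$$
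The sum is finite on each vector, and (b) follows. ∎

For $x=(k,b)$, replacing $\zeta$ by $\zeta A_x^{-1}$ multiplies $\psi^\zeta_j$ by
$$\gamma_{j,x}(u)=\begin{cases}
(u+b-s_k)/(u+b), & j=k-1,\\
(u+b+s_{k+1})/(u+b-s_k), & j=k,\\
(u+b)/(u+b+s_{k+1}), & j=k+1,\\
1,&\text{otherwise.}
\end{cases}\tag{2.3}$$

## 3. The quiver and its stars

### 3.1. The quiver

Set $s_j=1$ for integers $j\notin[1,N]$. The quiver has vertex set $\mathbb Z\times\mathbb C\supset X$.

The vertex $(k,b)$ lies in *column* $k$. This column is *even* if $s_k=s_{k+1}$, and *odd* otherwise. *Strip* $j$ lies between columns $j-1$ and $j$, and has *sign* $s_j$. The arrows are
$$(j,b)\to(j-1,b)\quad\text{and}\quad (j-1,b)\to(j,b+s_j)\qquad\text{in strip }j,$$
together with the *vertical* arrows $(k,b)\to(k,b-s_k)$ in each even column $k$.

Two vertices are joined by at most one arrow; if they are joined, they are *adjacent*, or *neighbours*. Put $\langle x,z\rangle=1$ if $x\to z$, $\langle x,z\rangle=-1$ if $z\to x$, and $\langle x,z\rangle=0$ otherwise. For a finite set $B$, put $\langle x,B\rangle=\sum_{z\in B}\langle x,z\rangle$.

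Let $\nu:X\to\mathbb Z$ be a function. For a finite $R\subset X$ and a finitely supported $h:X\to\mathbb Z$, write
$$\nu(R)=\sum_{x\in R}\nu(x),\qquad \nu_h(z)=\nu(z)+\sum_xh(x)\langle x,z\rangle .$$
We identify finite sets, and single vertices, with their indicator functions.

When the $\psi_k$ are rational, the *pole function* of $\lambda$ is
$$\nu(k,b)=-\operatorname{ord}_{u=-b}\psi_k(u).$$
By (2.3), the pole function of $\lambda^h:=\lambda\prod_xA_x^{-h(x)}$ is $\nu_h$.

The *left path* and the *right path* from $(k,b)$ are
$$(k,b)\to(k-1,b)\to(k,b+s_k),\qquad (k,b)\to(k+1,b+s_{k+1})\to(k,b+s_{k+1}).$$
If column $k$ is even, a vertical arrow closes each of them to an oriented triangle. If it is odd, a left path followed by a right path is an oriented quadrilateral. These cycles are the *faces*.

A vertex $x$ has one in-neighbour $L^-$ and one out-neighbour $L^+$ in the column to its left. Similarly it has neighbours $R^-,R^+$ to its right and, if its column is even, vertical neighbours $V^-,V^+$. Arrange the neighbours cyclically as
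$$L^-,L^+,V^-,R^+,R^-,V^+\quad(\text{even column}),\qquad L^-,L^+,R^-,R^+\quad(\text{odd column}).$$
In- and out-neighbours alternate. Call $w\to x\to z$ a *corner* at $x$ if $w$ and $z$ are cyclically consecutive.

Every corner is part of a face. Indeed, $L^-\to x\to L^+$ is a right path and $R^-\to x\to R^+$ is a left path. The other corners occur where a left or right path meets the rest of its face.

**Lemma 3.1.** *Let $B$ be a set of neighbours of $x$.*

(a) *If $w\in B$ implies $z\in B$ for every corner $w\to x\to z$, then $\langle x,B\rangle\ge0$.*

(b) *If $z\in B$ implies $w\in B$ for every such corner, then $\langle x,B\rangle\le0$.*

*In either case, equality holds if and only if $B$ is empty or contains all neighbours of $x$.*

*Proof.* The sum is zero for the empty set and the full set. Any other $B$ is a nonempty union of maximal cyclic arcs. In case (a) each arc begins and ends with an out-neighbour, so it contributes $+1$. In case (b) each arc contributes $-1$. ∎

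### 3.2. Stars

Fix $y=(l,a)\in X$. The *level* of a vertex $(k,b)\in\mathbb Z\times(a+\mathbb Z)$ is
$$t=b-a+\theta_{kl}.$$
Its *distance* to $y$ is the pair $(|t|,|k-l|)$. Distances are ordered lexicographically.

A non-vertical arrow is *inward* if it points towards column $l$, and *outward* otherwise. From the definition of $\theta_{kl}$:

* an inward arrow preserves the level;
* an outward arrow in strip $j$ adds $s_j$ to the level;
* a vertical arrow in column $k$ adds $-s_k$ to the level.

Adjacent vertices therefore have different distances. An arrow is *descending* if its head is closer to $y$ than its tail, and *ascending* otherwise. It is ascending exactly when it increases $|t|$. Let $C_y(x)$ be the set of neighbours of $x$ that are closer to $y$ than $x$ is.

**Lemma 3.2.** *In $\mathbb Z\times(a+\mathbb Z)$:*

(a) *each face has exactly one ascending arrow;*

(b) *$\langle x,C_y(x)\rangle=1$ for all $x\ne y$.*

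*Proof.* (a) A left or right path consists of one inward and one outward arrow. So exactly two arrows of a face change the level. They pass between the same two consecutive levels in opposite directions, and exactly one of them increases $|t|$.

(b) Let $x$ have column $k$ and level $t$. We need $D-U=1$, where $D$ counts the descending arrows leaving $x$ and $U$ counts the ascending arrows entering $x$.

Suppose $k\ne l$. Let $s$ be the sign of the strip next to $x$ on the side of column $l$, and $s'$ the sign of the other strip next to $x$. Then
$$D=1+[s't<0]+[s=s'][st>0],\qquad U=[st>0]+[s=s'][st<0].$$
Both $s'=s$ and $s'=-s$ give $D-U=1$.

Suppose $k=l$, and put $s=s_l$, $s'=s_{l+1}$. Then
$$D=[st<0]+[s't<0]+[s=s'][st>0],\qquad U=[s=s'][st<0].$$
Hence $D-U=[t\ne0]=1$. ∎

**Definition.** A *$y$-star* is a finite set $R\subset\{1,\dots,N-1\}\times(a+\mathbb Z)$ such that $y\in R$ and $C_y(x)\subset R$ for all $x\in R$. A *star* is a $y$-star for some $y\in X$.

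For example, $\{y\}$ is a $y$-star.

**Lemma 3.3.** *Let $R$ be a $y$-star and $x\in X\setminus R$. Then $\langle x,R\rangle\le1$, with equality if and only if $R\cup\{x\}$ is a $y$-star.*

*Proof.* We may assume $x\in\mathbb Z\times(a+\mathbb Z)$. Put $C=C_y(x)$. Every neighbour of $x$ in $R$ lies in $C$, since otherwise $x$ would belong to $R$. By Lemma 3.2(b),
$$\langle x,R\rangle=1-\langle x,C\setminus R\rangle .$$

Let $w\to x\to z$ be a corner with $w\in C\setminus R$. The arrow $w\to x$ is ascending. By Lemma 3.2(a), the rest of the face, $x\to z\to\dots\to w$, is descending. Hence $z\in C$, and $z\in R$ would force $w\in R$. So $z\in C\setminus R$.

Thus Lemma 3.1(a) applies to $C\setminus R$. This set does not contain all neighbours of $x$, because $\langle x,C\rangle\neq0$. Therefore $\langle x,C\setminus R\rangle\ge0$, with equality if and only if $C\subset R$. ∎

**Lemma 3.4.** *The $y$-stars are exactly the sets*
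$$R(H,a)=\{(k,\ a+t-\theta_{kl}) : -q\le t\le r,\ i_t\le k<j_t\},$$
*where $H$ runs over the hooks with centre $l$.*

*Proof.* The arrows within one level are the inward arrows. So closure under closer neighbours on the same level means that each nonempty level is an interval of columns $[i,j-1]$, with $1\le i\le l<j\le N$.

Consider such an interval at level $t\ne0$, and let $\varepsilon=\operatorname{sgn}t$. Its remaining closer neighbours are its neighbours at level $t-\varepsilon$. Let $\Gamma$ be the set of their columns.

The levels $t$ and $t-\varepsilon$ are joined by one vertical arrow in each even column and one outward arrow in each strip. Call the column of a strip nearer to $l$ its inner column, and the other its outer column.

* In a strip of sign $-\varepsilon$, the arrow joins the inner column at level $t$ to the outer column at level $t-\varepsilon$.
* In a strip of sign $\varepsilon$, it joins the outer column at level $t$ to the inner column at level $t-\varepsilon$.

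Hence $\Gamma\subset[i-1,j]$. Moreover $i-1\in\Gamma$ exactly when $s_i=-\varepsilon$, and $j\in\Gamma$ exactly when $s_j=-\varepsilon$.

If $s_j=\varepsilon$ and $j-1>l$, then $j-1\in\Gamma$, because either column $j-1$ is even or strip $j-1$ has sign $-\varepsilon$. Likewise $i\in\Gamma$ if $s_i=\varepsilon$ and $i<l$. Finally $\Gamma\ne\emptyset$, by Lemma 3.2(b) applied in column $l$.

So level $t-\varepsilon$ contains $\Gamma$ if and only if it is a nonempty interval $[i',j'-1]$ with
$$i'\le i-[s_i=-\varepsilon],\qquad j'\ge j+[s_j=-\varepsilon].$$
These are the conditions defining a hook. ∎

If $\nu$ is the pole function of $\lambda$, then $\nu(R(H,a))=-\operatorname{ord}_{u=-a}\Psi_H$. So, for rational $\psi_k$, condition (3) of Theorem A is equivalent to
$$\nu(R)\le1\quad\text{for every star }R.\tag{$\star$}$$

## 4. Tameness implies the hook condition

Let $\nu:X\to\mathbb Z$ be any function. A finite sequence $x_1,\dots,x_p$ of *distinct* vertices of $X$ is *legal* if
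$$\nu_{\{x_1,\dots,x_{i-1}\}}(x_i)=1\qquad(1\le i\le p).$$
The condition on $x_i$ depends only on which of its neighbours precede it.

Let $R$ be a $y$-star and $x\in X\setminus R$. Put $R^x=R\cup\{x\}$ if this is a $y$-star, and $R^x=R$ otherwise. Since $\nu_x(R)=\nu(R)+\langle x,R\rangle$, Lemma 3.3 gives
$$\nu(x)=1\ \Longrightarrow\ \nu_x(R)\le\nu(R^x),\ \text{ with equality if }x\in R^x.\tag{4.1}$$

**Lemma 4.1.** *Let $R$ be a $y$-star such that*

(i) *$\nu(R')\le1$ for every star $R'\subsetneq R$;*

(ii) *$\nu(R')<\nu(R)$ for every $y$-star $R'\subsetneq R$.*

*List $S=R\setminus\{y\}$ in order of weakly decreasing distance to $y$. This sequence is legal, and $\nu_S(y)=\nu(R)$.*

*Proof.* We use induction on $|R|$. The case $R=\{y\}$ is trivial.

Let $x$ be the first term. Then $R\setminus\{x\}$ is a $y$-star, so $\nu(x)\ge1$ by (ii). Applying (i) to the star $\{x\}$ gives $\nu(x)=1$. By (4.1), $\nu_x(R\setminus\{x\})=\nu(R)$.

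If $R'\subsetneq R\setminus\{x\}$ is a $z$-star, then $(R')^x\subsetneq R$ is a $z$-star, and $\nu_x(R')\le\nu((R')^x)$. So (i) and (ii) hold for the function $\nu_x$ and the star $R\setminus\{x\}$. The induction hypothesis finishes the proof. ∎

**Proof of Theorem A, (1)⇒(3).** Let $L(\lambda)$ be tame. By Lemma 2.1 the $\psi_k$ are rational, and every $\ell$-weight has the form $\lambda^h$ with $h\ge0$. Let $\nu$ be the pole function of $\lambda$.

We claim that $\lambda^S$ is an $\ell$-weight whenever $S$ is the set of terms of a legal sequence. Suppose that $w\ne0$ has $\ell$-weight $\lambda^S$, and that $x\notin S$ satisfies $\nu_S(x)=1$. The function $S-x$ takes a negative value, so $e_xw=0$ by the independence of the $A_z$. By (2.2), $e_xf_xw$ is then a nonzero multiple of $w$. Thus $f_xw\ne0$, and the claim follows by induction.

Suppose that $(\star)$ fails. Take a star $R$ of minimal size with $\nu(R)\ge2$, say a $y$-star. By Lemma 4.1 and the claim, $\lambda^{R\setminus\{y\}}$ is an $\ell$-weight whose pole function is at least $2$ at $y$. This contradicts Lemma 2.1(b). ∎

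## 5. States

In this section $\nu$ satisfies $(\star)$. A vertex is *active* if it occurs in some legal sequence. All other vertices of the quiver, including those outside $X$, are *frozen*.

**Lemma 5.1.** *Let $S$ be the set of terms of a legal sequence.*

(a) *We have $\nu_S\le1$ on $X\setminus S$. No two adjacent vertices of $X\setminus S$ both have $\nu_S=1$.*

(b) *A vertex $y\in X$ is active if and only if $\nu(R)=1$ for some $y$-star $R$. If $R$ is a minimal such $y$-star, then listing $R$ by weakly decreasing distance to $y$ gives a legal sequence.*

*Proof.* Let $R$ be a $y$-star disjoint from $S$. Apply (4.1) repeatedly, from the last term of the sequence to the first. This gives a $y$-star $R_0$ with
$$\nu_S(R)\le\nu(R_0)\le1 .$$

For (a), take $R=\{y\}$, and then $R=\{x,y\}$ for an arrow $x\to y$. The latter is a $y$-star by Lemma 3.3.

If $y$ is active, let $S$ consist of the terms preceding $y$ in a legal sequence, and take $R=\{y\}$. Then $\nu(R_0)=1$. Conversely, a minimal $y$-star with $\nu(R)=1$ satisfies the hypotheses of Lemma 4.1. This gives the rest of (b). ∎

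**Lemma 5.2.** *Let $\mathbf x$ and $\mathbf z$ be legal sequences. Then $\mathbf x$, followed by the terms of $\mathbf z$ not in $\mathbf x$, is legal. A vertex occurring in both $\mathbf x$ and $\mathbf z$ is preceded by the same neighbours in both.*

*Proof.* Suppose that the concatenations $\mathbf wx$ and $\mathbf w\mathbf w'$ are legal, where $x$ is a single vertex. If the first term $z$ of $\mathbf w'$ differs from $x$, then it is not adjacent to $x$, by Lemma 5.1(a). Hence $\mathbf wzx$ is legal.

Continuing in this way, no term of $\mathbf w'$ before $x$ is adjacent to $x$. If $x$ does not occur in $\mathbf w'$, this holds for all terms of $\mathbf w'$.

So in $\mathbf w\mathbf w'$ we may move $x$ to, or insert it at, the position just after $\mathbf w$. No existing term changes its set of preceding neighbours, and the sequence stays legal. Starting from $\mathbf z$, perform this operation with the successive terms of $\mathbf x$. Both assertions follow. ∎

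For adjacent active vertices, write $x\prec z$ if $x$ precedes $z$ in one, and hence every, legal sequence containing $z$. Also write $x\prec z$ if $x$ is active and $z$ is a frozen neighbour of $x$.

By Lemma 5.2, any finite set of active vertices occurs in a single legal sequence. Hence $\prec$ has no cycles. Moreover, for adjacent $x,z$ that are not both frozen, exactly one of $x\prec z$ and $z\prec x$ holds. Legality gives
$$\nu(y)=1+\sum_{z\prec y}\langle y,z\rangle\qquad\text{for active }y.\tag{5.1}$$

**Lemma 5.3.** *Let $y\to z_1\to\dots\to z_g\to y$ be a face, with $y$ active and $z_1\prec y$. Then all $z_i$ are active, and $z_1\prec z_2\prec\dots\prec z_g\prec y$.*

*Proof.* Take a minimal $y$-star $R$ as in Lemma 5.1(b), with its legal sequence ending in $y$. Since $z_1\prec y$, we have $z_1\in R$. The arrow $y\to z_1$ is ascending, so the other arrows of the face are descending. Hence all $z_i$ lie in $R$, and they are listed in the stated order. ∎

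**Definition.** A *state* is a finitely supported function $h$ from the vertices to $\mathbb Z_{\ge0}$ that vanishes at the frozen vertices and satisfies
$$h(x)-h(z)\in\{0,1\}\quad\text{whenever }x\prec z .$$
A vertex $y$ is *addable* to $h$ if $h+y$ is a state. It is *removable* from $h$ if $h-y$ is a state.

The set of terms of any legal sequence is a state; in particular, so is $0$. The pointwise maximum and minimum of two states are states.

**Proposition 5.4.** *Let $h$ be a state.*

(a) *For every $y\in X$ we have $\nu_h(y)\le1$, with equality if and only if $y$ is addable or removable.*

(b) *No vertex is both addable and removable. No two addable vertices are adjacent.*

(c) *If $h\ne0$, some vertex is removable.*

*Proof.* For adjacent $x,z$ that are not both frozen, put
$$\omega_h(x,z)=[z\prec x]+h(x)-h(z).$$
Then $\omega_h(x,z)+\omega_h(z,x)=1$. The difference conditions in the definition of a state say that all these numbers lie in $\{0,1\}$.

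For active $y$, let $B_h(y)$ be the set of neighbours $z$ with $\omega_h(y,z)=1$. Then:

* $y$ is addable if and only if $B_h(y)=\emptyset$;
* $y$ is removable if and only if $B_h(y)$ contains all neighbours of $y$ and $h(y)>0$.

This proves (b).

The condition $h(y)>0$ here is redundant. If $h(y)=0$ and $B_h(y)$ contains all neighbours, then $z\prec y$ for every neighbour $z$. By (5.1), $\nu(y)=1$. But then the one-term sequence $y$ is legal, so no neighbour precedes $y$, a contradiction.

*Proof of (a) for active $y$.* The indicator function of $B_h(y)$ is $\omega_h(y,\cdot)$, and $\sum_z\langle y,z\rangle=0$. So (5.1) gives
$$\nu_h(y)=1+\langle y,B_h(y)\rangle .$$
By Lemma 3.1(b), it now suffices to show that $z\in B_h(y)$ implies $w\in B_h(y)$ for each corner $w\to y\to z$. Equivalently,
$$\omega_h(w,y)+\omega_h(y,z)\le1.\tag{5.2}$$

Take a face containing this corner. If all its vertices are active, let $\pi$ be the whole cycle. Otherwise, let $\pi$ be the path along the face through $y$ whose endpoints are frozen and whose interior vertices are active. The two endpoints may coincide.

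In both cases, by telescoping, the sum of $\omega_h(x,x')$ over the arrows $x\to x'$ of $\pi$ equals the number of these arrows with $x'\prec x$. If $\pi$ is the whole active cycle, Lemma 5.3 shows that there is at most one such arrow. If the face has a frozen vertex, Lemma 5.3 shows that the tail of such an arrow is frozen, so it can only be the first arrow of $\pi$. The sum is therefore at most $1$. Its terms are nonnegative, so (5.2) holds.

*Proof of (a) for frozen $y\in X$.* Such a vertex is neither addable nor removable, so we must show that $\nu_h(y)\le0$.

Let $S$ be the support of $h$. If $z\prec x$ and $x\in S$, then $z\in S$. Take a legal sequence containing $S$ and delete the terms outside $S$. Each remaining term keeps its preceding neighbours, so the result is legal.

Since $y$ is frozen, $h\le1$ on its neighbours. Hence $\nu_h(y)=\nu_S(y)$. This number is at most $1$ by Lemma 5.1(a). It is not $1$, since otherwise $y$ would be active.

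*Proof of (c).* Among the finitely many vertices where $h$ is largest, choose $y$ that does not precede any of the others. If $z\prec y$, then $h(z)=h(y)$. If $y\prec z$, then $h(z)=h(y)-1$. So $B_h(y)$ contains all neighbours of $y$, and $y$ is removable. ∎

## 6. The Gelfand–Tsetlin basis

Assume condition (3) of Theorem A. Then the pole function $\nu$ of $\lambda$ satisfies $(\star)$, and Section 5 applies. For a state $h$ and $x=(k,b)\in X$, put
$$\rho_h(x)=\operatorname*{Res}_{u=-b}\psi_k^{\lambda^h}(u).$$
By Proposition 5.4(a),
$$\psi_k^{\lambda^h}(u)=1+\sum_b\frac{\rho_h(k,b)}{u+b},\tag{6.1}$$
and $\rho_h(x)\ne0$ exactly when $x$ is addable or removable.

Let $|x|\in\{0,1\}$ be the parity of the column of $x$. For $x=(k,b)$ and $z\in X$ not adjacent to $x$, put $\gamma(x,z)=\gamma_{k,z}(-b)$. Here $z=x$ is allowed. By (2.3), this number is finite and nonzero, and
$$\gamma(x,z)\gamma(z,x)=1,\qquad \gamma(x,x)=-(-1)^{|x|},\qquad \rho_{h+z}(x)=\gamma(x,z)\rho_h(x).\tag{6.2}$$

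Fix any total order $\lhd$ on $X$, and put
$$F(h,x)=\prod_{z\lhd x,\ z\ne x,\ \langle x,z\rangle=0}\bigl((-1)^{|x||z|}\gamma(x,z)\bigr)^{h(z)} .$$

**Theorem 6.1.** *The module $L(\lambda)$ has a basis $\{\xi_h\}$ indexed by the states, with*
$$d_i(u)\xi_h=(\lambda^h)_i(u)\,\xi_h .$$
*The series $e_k(u)$ and $f_k(u)$ act by (2.1). Here, whenever $x=(k,b)$ is addable to $h$,*
$$f_x\xi_h=F(h,x)\,\xi_{h+x},\qquad e_x\xi_{h+x}=-s_{k+1}\frac{\rho_h(x)}{F(h,x)}\,\xi_h,$$
*and all other matrix entries of $e_x$ and $f_x$ are zero.*

*Proof.* Let $\widetilde{\mathrm Y}$ be the superalgebra generated by the coefficients of the $d_i,e_k,f_k$, subject only to (R1)–(R4). It maps onto $\mathrm Y$. Let $W$ be the space with basis $\{\xi_h\}$, where $\xi_h$ has parity $\sum_x h(x)|x|$. The sums in (2.1) are finite on each $\xi_h$, since a rational function has finitely many poles.

*Step 1: the formulas make $W$ a $\widetilde{\mathrm Y}$-module.* Relation (R1) is clear. On the matrix entries between $\xi_h$ and $\xi_{h+x}$, both (R2) and (R3) follow from the identities
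$$(A_x^{-1})_i=1-\frac{c_{ik}}{u+b},\qquad \frac1{v+b}-\frac1{u+b}=\frac{u-v}{(u+b)(v+b)}.$$
By the second identity and (6.1), relation (R4) follows once we show that
$$[e_x,f_z]\,\xi_h=-\delta_{xz}\,s_{k+1}\rho_h(x)\,\xi_h\qquad(x=(k,b)).\tag{6.3}$$

First let $z=x$. If $x$ is neither addable nor removable, both sides vanish. If $x$ is addable, it is not removable, and (6.3) is immediate. If $x$ is removable, it is not addable. In that case the left side is
$$-(-1)^{|x|}f_xe_x\xi_h=-s_{k+1}\gamma(x,x)\rho_{h-x}(x)\,\xi_h,$$
which equals the right side by (6.2).

Now let $z\ne x$. If $h+z-x$ is not a state, then $e_xf_z\xi_h=f_ze_x\xi_h=0$. Otherwise $g=h-x$ and $h+z$ are states, being the minimum and maximum of $h$ and $h+z-x$. Both $x$ and $z$ are addable to $g$, so they are not adjacent. The vectors $e_xf_z\xi_h$ and $f_ze_x\xi_h$ are nonzero multiples of $\xi_{g+z}$, and their ratio is
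$$\gamma(x,z)\cdot\frac{F(g+x,z)}{F(g,z)}\cdot\frac{F(g,x)}{F(g+z,x)} .$$
Whether $z\lhd x$ or $x\lhd z$, one of the two fractions is $1$ and the other is $(-1)^{|x||z|}\gamma(x,z)^{-1}$. So the ratio is $(-1)^{|x||z|}$. This proves (6.3).

*Step 2: $W$ is irreducible.* The tuples $\lambda^h$ are distinct, so every nonzero submodule contains some $\xi_h$. By Proposition 5.4(c), every state can be reduced to $0$ by successive removals. All the corresponding matrix entries of $e_x$ and $f_x$ are nonzero. Hence the submodule contains $\xi_0$, and then every basis vector.

*Step 3: $W\cong L(\lambda)$.* Both are irreducible $\widetilde{\mathrm Y}$-modules. The vector $(\xi_0,v_\lambda)\in W\oplus L(\lambda)$ is killed by the $e_k(u)$ and has $\ell$-weight $\lambda$. By (R3) and (R4), the submodule $U$ that it generates is spanned by its images under monomials in the $f_k^{(p)}$.

Since $[d_i^{(1)},f_k^{(p)}]=-c_{ik}f_k^{(p)}$, each nonconstant monomial changes the joint eigenvalue of the $d_i^{(1)}$. So $U$ contains neither $(\xi_0,0)$ nor $(0,v_\lambda)$. By irreducibility, $U$ meets both summands trivially and projects onto both. It is therefore the graph of an isomorphism. ∎

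The $\lambda^h$ are distinct, so Theorem 6.1 proves (3)⇒(2). The implication (2)⇒(1) is trivial. This completes the proof of Theorem A.

## 7. Proofs of Theorems B, C and D

### 7.1. Drinfeld polynomials

**Proof of Theorem B.** If $i_0\le k<j_0$ and $k\le m$, the hook conditions give $i_0<i_{-1}<\dots<i_{-q_k}\le m$. So $q_k<m$. Similarly $r_k<n$ if $k\ge m$. Also $q_k\le q_l$ and $r_k\le r_l$ for all $k$. Hence all parameters that remain in $\Psi_H^{\rm red}$ satisfy $q_k<m$ and $r_k<n$. This proves finiteness.

Each $\Psi_H$ is a polynomial multiple of $\Psi_H^{\rm red}$. So the stated condition implies tameness, by Theorem A.

Conversely, let $L(\lambda)$ be tame. If $l=m$, then $\Psi^{\rm red}_H=\Psi_H$ has only simple poles.

Let $l<m$ and $T>r$. Define $H'$ by keeping the data of $H$ for $t\le0$ and setting
$$i'_t=i_0,\qquad j'_t=\max\bigl(j_t,\min(j_0,m)\bigr)\qquad(0<t\le T),$$
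where $j_t=0$ for $t>r$. Every value repeated along $t\ge0$ is at most $m$, so $H'$ is a hook. Passing to $H'$ changes only the $r_k$ with $k<m$, which all become $T$. Thus
$$\Psi_{H'}=\Psi_H^{\rm red}\prod_{i_0\le k<\min(j_0,m)}P_k(u_k-T).$$
For large $T$, the last product does not vanish at any pole of $\Psi_H^{\rm red}$. So these poles are simple.

For $l>m$, argue in the same way with $T>q$ and
$$j'_t=j_0,\qquad i'_t=\min\bigl(i_t,\max(i_0,m+1)\bigr)\qquad(-T\le t<0),$$
where $i_t=\infty$ for $t<-q$. This changes only the $q_k$ with $k>m$, which all become $T$. ∎

**Examples.**

(1) For $n=0$ we have $\Psi_H^{\rm red}=\prod_kP_k(u+1+\theta_{kl}+q_k)^{-1}$. The shift $\theta_{kl}+q_k$ drops by $0$ or $1$ when $k$ increases by $1$. Between $k$ and $k'>k$, every total drop $0,\dots,k'-k$ occurs already for $q=0$. So the condition is that each $P_k$ is squarefree, and that $P_k(u+e)$ is coprime to $P_{k'}(u)$ for $k<k'$ and $0\le e\le k'-k$. This is the criterion of [NT].

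(2) For $m=n=1$ the only function is $Q_1/Q_0$. The condition is that $Q_0$ is squarefree, as in [Lu].

(3) For $(m,n)=(2,1)$, put $P=P_1$. The list is
$$\frac1{P(u+1)},\quad \psi_2(u),\quad \frac{\psi_2(u)}{P(u+1)},\quad \frac{P(u+1)}{P(u+2)}\psi_2(u),\quad \frac{P(u+1)}{P(u+2)}\psi_2(u)\psi_2(u+1).$$
The first two conditions say that $P$ and $Q_0$ are squarefree. The other three then say, in turn, that $Q_0(u)$ is coprime to $P(u+1)$, to $P(u+2)$ and to $Q_0(u+1)$. Together they say that $P(u+2)Q_0(u)Q_0(u+1)$ is squarefree.

### 7.2. Tensor products

Tensor products are formed with $\Delta t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u)$. We use the triangularity of this coproduct; see [LM, Proposition 2.7], and [LP, §2] for arbitrary parity. It says that, in the grading by the root lattice, $\Delta d_i(u)-d_i(u)\otimes d_i(u)$ is a sum of terms of degree $(\alpha,-\alpha)$ with $\alpha$ a nonzero sum of positive roots.

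**Proof of Theorem C.** Grade each $V_i=L(\lambda^{(i)})$ by the number of lowering operators applied to its highest vector. Order multidegrees lexicographically. By triangularity, each total degree of $V$ has a finite filtration stable under the Gelfand–Tsetlin subalgebra. On the associated graded space, $d_k(u)$ acts as $d_k(u)^{\otimes M}$.

If $V$ is tame, this graded action is diagonalizable. Restricting it to $V_i$ tensored with the highest vectors of the other factors shows that $V_i$ is tame. So we may assume that all $V_i$ are tame.

By Theorem 6.1, the graded pieces are then finite-dimensional. The joint eigenvalues on $V$, with multiplicity, are
$$\Bigl(\prod_i\lambda^{(i)}\Bigr)^{h_1+\dots+h_M},$$
where $h_i$ runs over the states of $V_i$. So $V$ is thin if and only if $h_1+\dots+h_M$ determines $(h_1,\dots,h_M)$.

By Lemmas 3.4 and 5.1(b), the pole set of $V_i$ is its set of active vertices. If these sets are pairwise disjoint, the sum determines the summands.

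Suppose instead that $y$ is active for both $V_i$ and $V_j$, with $i\ne j$. Choose states $h_i,h_j$ to which $y$ is addable. The pairs $(h_i+y,h_j)$ and $(h_i,h_j+y)$ have the same sum, so $V$ is not thin. If $M=2$, the eigenvalue attached to $(h_1,h_2)$ has pole function equal to $2$ at $y$. So $V$ is not even tame, by Lemma 2.1(b).

Finally, if $V$ is irreducible, it is a highest weight module. It is then tame if and only if it is thin, by Theorem A. ∎

### 7.3. Evaluation modules

**Proof of Theorem D.** The evaluation map is $t_{ij}(u)\mapsto\delta_{ij}+s_iE_{ij}u^{-1}$. Put $\mu_k=s_k\Lambda_k$ and $\sigma_k=s_1+\dots+s_k$. Then $\lambda_k=1+\mu_k/u$, so
$$\nu(k,b)=[b=\mu_k]-[b=\mu_{k+1}].$$

Consider a star $R=R(H,a)$, where $H$ has centre $l$. Put $c_0=a-\sigma_l$, and give level $t\in[-q,r]$ the *label* $\tau=c_0+t$. Write $i(\tau)=i_t$ and $j(\tau)=j_t$. Set $i(\tau)=\infty$ if $\tau$ is not a label.

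The level labelled $\tau$ consists of the vertices $(k,\tau+\sigma_k)$ with $i(\tau)\le k<l$, and $(k,\tau+\sigma_l)$ with $l\le k<j(\tau)$. The sum of $\nu$ over this level is
$$\sum_{i(\tau)\le k\le l}[\tau=\mu_k-\sigma_k]\ -\sum_{i(\tau)<k\le l}[\tau=\mu_k-\sigma_{k-1}]\ -\ [\delta(\tau)=0],$$
where $\delta(\tau)=\mu_{j(\tau)}-\sigma_l-\tau$. Summing over the labels gives
$$\nu(R)=\sum_{k=1}^lw_k-\#\{\tau:\delta(\tau)=0\},\tag{7.1}$$
where
$$w_k=\begin{cases}[i(\alpha_k-1)\le k]-[i(\alpha_k)<k],&k\le m,\\ [i(\beta_k)\le k]-[i(\beta_k-1)<k],&k>m.\end{cases}$$
If $l>m$, then
$$\delta(\tau)=\beta_{j(\tau)}-j(\tau)+l-\tau .$$
Note also that $\beta_j-j$ is weakly increasing in $j$.

*Suppose that $c$ and $g$ exist.* Write $c=\alpha_p$. Let $l$ be maximal with $\beta_l<c$, so that $m<l<N$. Take the star with $c_0=c-1$ and labels $\beta_l,\beta_l+1,\dots,c-1$, given by
$$j\equiv N,\qquad i(c-1)=p,\qquad i(\tau)=l\ \text{ at the other labels}.$$
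These data satisfy the hook conditions, and $w_p=w_l=1$.

A negative term in some $w_k$ would require $\alpha_k=c-1$, or $\beta_k=c$ with $k\le l$. Both are excluded.

The numbers $\beta_{l+1},\dots,\beta_N$ lie among $c,c+1,\dots,\beta_N$ and omit $g$. So $N-l\le\beta_N-c$, and $\delta>0$ at every label. By (7.1), $\nu(R)\ge2$, and the module is not tame.

*Suppose that the module is not tame.* Take a star with $\nu(R)\ge2$.

If $k\le m$ and $w_k=1$, then $i(\alpha_k-1)\le k\le i(\alpha_k)$. This forces $\alpha_k>c_0$. Otherwise the hook conditions would give $i(\alpha_k-1)=i(\alpha_k)=k$ and $s_k=-1$. Two such indices $k<k'$ would give
$$k'\le i(\alpha_{k'})\le i(\alpha_k-1)\le k,$$
so there is at most one.

Similarly, if $k>m$ and $w_k=1$, then $i(\beta_k)\le k\le i(\beta_k-1)$ and $\beta_k\le c_0$. Two such indices $k<k'$ would give $k'\le i(\beta_{k'}-1)\le i(\beta_k)\le k$, so again there is at most one.

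By (7.1), there are therefore indices $p\le m<p'\le l$ with $w_p=w_{p'}=1$. Moreover all $w_k$ are nonnegative, $\delta$ never vanishes, and $\beta_{p'}\le c_0<\alpha_p$.

*Finding $c$.* Suppose that $\alpha_p,\alpha_p-1,\dots,\beta_{p'}$ all lie in $\mathsf A$. If $\alpha_{k+1}=\alpha_k-1$ and $i(\alpha_k-1)\le k$, then $w_{k+1}\ge0$ forces $i(\alpha_{k+1}-1)\le k+1$. Induction starting from $k=p$ gives $i(\beta_{p'}-1)\le m$. This contradicts $w_{p'}=1$. So there is $c\in\mathsf A$ with $c-1\notin\mathsf A$ and $\beta_{p'}<c\le\alpha_p$.

*Finding $g$.* We have $\delta(\beta_{p'})\ge\beta_l-\beta_{p'}\ge0$. For labels $\tau<c_0$ we have $j(\tau+1)\ge j(\tau)$, so $\delta(\tau+1)\ge\delta(\tau)-1$. Since $\delta$ never vanishes, it follows that $\delta(c_0)>0$. Hence
$$c^*:=\beta_N-N+l>c_0 .$$

Let $c_1$ be the largest label, so that $c_1\ge\alpha_p-1$. As $l>m$, the function $j$ decreases strictly from $c_0$ to $c_1$. Thus
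$$j(\tau)\ge l+1+c_1-\tau\qquad(c_0\le\tau\le c_1).\tag{7.2}$$
Taking $\tau=c_0$ gives $\beta_N=c^*+N-l>c_1+1\ge\alpha_p$.

Suppose that $\alpha_p,\alpha_p+1,\dots,\beta_N$ all lie in $\mathsf B$. Then $\alpha_p=\beta_e$ for some $e$, and $\beta_k=c^*+k-l$ for $e\le k\le N$. We show that $c^*$ is a label with $j(c^*)\ge e$.

* If $e>l$, then $c_1\ge\beta_e-1=c^*+e-l-1\ge c^*$. So $c^*$ is a label, and (7.2) gives $j(c^*)\ge e$.
* If $e\le l$, then $i(\beta_e-1)=i(\alpha_p-1)\le p<e$. The inequalities $w_k\ge0$ give successively $i(\beta_k)\le k$ for $k=e,\dots,l$. So $c^*=\beta_l$ is a label, and $j(c^*)>l\ge e$.

In both cases $\delta(c^*)=0$, a contradiction. So there is $g\notin\mathsf B$ with $\alpha_p\le g<\beta_N$. The numbers $c$ and $g$ have the required properties. ∎
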